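\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\lp}{\ell_{\rm p}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\gn}{G_{\rm N}}
\newcommand{\NL}{N_\Lambda}
\newcommand{\LL}{L_\Lambda}
\newcommand{\ec}{\epsilon_{\rm c}}
\newcommand{\kc}{k_{\rm c}}
\newcommand{\bc}{b_{\rm c}}

\begin{document}
\title{Corpuscular inflation beyond the mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We formulate corpuscular inflation as a master equation for the number
$N$ of gravitons in a Hubble patch. The imbalance between the Newtonian
and post-Newtonian energies of the condensate then generates the whole
slow-roll history of Starobinsky's model, with one constant fixed by
matching and no inflaton. Within this model, we prove that the
probability for inflation to end everywhere jumps from zero to one at a
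critical initial slow-roll parameter, which we determine at large $N$
including its coefficient. The known estimates $N^{-2/3}$ and $N^{-1}$,
and the semiclassical threshold for eternal inflation, are limits of
this result. We also compute the duration of inflation and the scalar
spectrum. If each graviton carries a horizon entropy $s$, the spectrum is
the standard one multiplied by $(s/2)\coth(s/2)$, a correction that
survives at large $N$.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
An early phase of accelerated expansion~\cite{staro,guth} accounts for
the large-scale smoothness of the universe, and its quantum fluctuations
provide the seeds of structure~\cite{MC}. These fluctuations are usually
computed on a classical geometry. Dvali and Gomez~\cite{DG} proposed
instead to regard each Hubble patch as a condensate of
$N\sim(\lp H)^{-2}$ soft gravitons, which is depleted by scattering.
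Comparing depletion with the classical growth of $N$, they estimated
that the slow-roll parameter obeys $\epsilon\gtrsim N^{-2/3}$
(see also Refs.~\cite{CKO,KS}).

Casadio, Giugno and Giusti~\cite{CGG} then argued that the graviton
self-interaction can replace the inflaton. Up to factors of order one,
they recovered the value of $\dot H$ at the end of Starobinsky inflation,
and identified $N^{-2/3}$ with the minimum initial value of $\epsilon$.
The evolution between these two moments was encoded in a parameter whose
running was not derived, and a quantitative treatment of perturbations
was postponed. The degrees of freedom of this scenario were later
examined in Ref.~\cite{GG}.

The minimum value of $\epsilon$ depends on the depletion law.
Berezhiani~\cite{Ber} found a loss of about one graviton per $e$-fold,
which gives $\epsilon\gtrsim1/N$, and Dvali, Gomez and
Zell~\cite{DGZ1,DGZ2} obtained $\epsilon\gtrsim N_{\rm sp}/N$ for
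$N_{\rm sp}$ light species. The latter authors stressed that inflation
must end in \emph{every} patch. All of these bounds are
order-of-magnitude estimates based on average rates, whereas the fate of
every patch also depends on fluctuations, which the rate equation
omits~\cite{Ber}. A sharp threshold is known in the semiclassical
theory~\cite{Crem}, where there is neither depletion nor a discrete $N$.
The corpuscular derivations of the scalar amplitude~\cite{DG,Ber}
likewise leave its coefficient open, and so does a recent proposal that
relates depletion to the spectral tilt~\cite{Jim}.

In this work we complete the rate equations to a stochastic process
for $N$. The assumptions that define it are listed in
Section~\ref{sec:kin}. From them we derive the background at all times
during inflation, the sharp minimum of $\epsilon$ for any power-law
depletion, and the statistics of the number of $e$-folds.

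\section{Corpuscular kinetics}
\label{sec:kin}
We label a patch of Hubble radius $L=H^{-1}$ by an integer $N$, and
write the scaling $L\sim\sqrt N\,\lp$ in terms of the horizon
entropy,\footnote{The speed of light is one, $\gn=\lp/\mpl$ and
$\hbar=\lp\mpl$. Unless stated otherwise, $H$ and $\epsilon=-\dot H/H^2$
refer to the Einstein frame.}
\begin{equation}
S=\pi L^2/\lp^2=s\,N\ ,\qquad q\equiv e^{-s}\ .
\label{S}
\end{equation}
The constant $s>0$ is the entropy per graviton, and we keep it free.
If the relations $M=N\hbar/L$ and $L=2\gn M$ are taken literally, one
finds $s=2\pi$, which is Bekenstein's area quantum~\cite{Bek}.

\subsection{Energy imbalance}
For $N$ gravitons of Compton length $\LL$, the Newtonian energy is
$U_{\rm N}=-N\hbar/\LL$, and the post-Newtonian energy $U_{\rm PN}$ is
positive and proportional to $N^{3/2}$~\cite{CGG}. They cancel in the
de~Sitter state, where $N=\NL$ and $L=\LL$. At fixed Compton length we
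therefore have
\begin{equation}
U_{\rm N}+U_{\rm PN}=\frac{N\hbar}{\LL}\,y\ ,\qquad
y=\sqrt{\frac N{\NL}}-1\ ,
\label{y}
\end{equation}
and $L=\LL(1+y)$. In Ref.~\cite{CGG} this excess is balanced by an
Einstein--Hilbert term, through the constraint
$(\alpha+\beta)U_{\rm N}+\beta\,U_{\rm PN}=0$. Hence $y$ plays the role
of the running ratio $\alpha/\beta$ of that work.

Gravitons couple to the energy of their source, with a strength of order
$1/N$. The golden rule then suggests that the number of gravitons gained
per $e$-fold is
\begin{equation}
b\propto\frac1N\left[\frac{(U_{\rm N}+U_{\rm PN})\LL}{\hbar}\right]^2
=N\,y^2\ .
\label{golden}
\end{equation}
We adopt Eq.~\eqref{golden} as an assumption. Its quadratic onset is
generic: if $b=N\,W(y)$, with $W$ smooth and non-negative around $y=0$,
and there is no gain in de~Sitter space, then $W(0)=W'(0)=0$.

\subsection{Master equation}
Let $k=N-\NL$, with $\NL$ an integer, and define
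\begin{equation}
\epsilon_k=w\,y^2\ ,\qquad v_k=2N\epsilon_k\ ,\qquad
\delta_k=\kappa\,\epsilon_k^{-p}\ ,
\label{def}
\end{equation}
where $w>0$, $\kappa\ge0$ and $p\ge0$ are constants. Time is measured
in $e$-folds. The model consists of Eq.~\eqref{S} and the following
rules.

(i) The level $k$ changes by unit steps as a Markov process. The gain
rate is given by Eq.~\eqref{golden}, normalised as
\begin{equation}
b_k=\frac{v_k}{1-q}\ .
\label{b}
\end{equation}

(ii) Each level contains $e^S$ states, and the inverse of the gain
process obeys detailed balance.\footnote{Transitions between area levels
were studied for black holes in Ref.~\cite{BM}. The horizon area was
treated as a random variable in Ref.~\cite{FK}, and detailed balance was
applied to stochastic inflation in Ref.~\cite{TW}.} We allow for an
additional irreversible depletion $\delta_k$, so that the loss rate is
\begin{equation}
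d_k=q\,b_{k-1}+\delta_k\ .
\label{d}
\end{equation}

(iii) A patch leaves inflation at the first level $K$ with
$\epsilon_K\ge1$. A patch that returns to $k=0$ stays there.

(iv) To account for the growth of volume, each inflating patch splits at
rate $3$ into two copies which then evolve independently, as in the
usual branching picture~\cite{AV,Win}.

The master equation along one world-line is generated by
\begin{equation}
(\mathcal Lh)_k=b_k(h_{k+1}-h_k)-d_k(h_k-h_{k-1})\ .
\label{L}
\end{equation}
For $k\gg1$ its drift $b_k-d_k$ gives
\begin{equation}
\frac{\dot N}{H}\simeq2N\epsilon_k-\kappa\,\epsilon_k^{-p}\ .
\label{rate}
\end{equation}
Thus $\epsilon_k$ is the classical slow-roll parameter.
Eq.~\eqref{rate} is the rate equation of Refs.~\cite{DG,CKO,CGG} for
$p=1/2$, and that of Ref.~\cite{Ber} for $p=0$. The earlier estimates of
the minimum $\epsilon$ correspond to its zero,
\begin{equation}
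\epsilon_*\simeq\left(\frac{\kappa}{2\NL}\right)^{1/(1+p)}\ .
\label{star}
\end{equation}

We shall take $\NL$ large at fixed $w$, $s$, $\kappa$ and $p$. The
letters $c$ and $C$ denote positive constants that depend only on these
four parameters, and $A\asymp B$ means $cB\le A\le CB$. Since
$k=\NL\,y\,(2+y)$, we have
\begin{equation}
v_k=g\,k^2\left(\frac{2+2y}{2+y}\right)^2\ ,\qquad
g=\frac{w}{2\NL}\ .
\label{v}
\end{equation}
Regarding $k$ as real, with primes for derivatives in $k$, it follows
that
\begin{equation}
gk^2\le v_k\le4gk^2\ ,\quad
\frac1k\le\frac{b'}b\le\frac3k\ ,\quad
0\le-\delta'\le\frac{2p\,\delta}k\ .
\label{bounds}
\end{equation}

\section{Slow-roll inflation}
\label{sec:infl}
We first solve the mean-field equation, and then determine when a
condensate of finite size follows that solution.

\subsection{Starobinsky background}
Without depletion, Eq.~\eqref{rate} reads $\dot L=\epsilon$, or
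\begin{equation}
\LL\,\dot y=w\,y^2\ .
\end{equation}
In terms of $F=1+1/y$, this is simply
\begin{equation}
\dot F=-\frac w{\LL}\ ,\qquad
H=\frac1{\LL}\left(1-\frac1F\right)\ .
\label{F}
\end{equation}
Inflation ends at $F_{\rm e}=1+\sqrt w$, and the number of $e$-folds
still to come at level $k$ is
\begin{equation}
n_k=\frac1w\left(F-F_{\rm e}-\ln\frac F{F_{\rm e}}\right)\ .
\label{n}
\end{equation}

For comparison with the metric theory, define the collective coordinate
$\varphi$ by $4\pi\gn\dot\varphi^2=-\dot H$. Eq.~\eqref{F} gives
$-\dot H=\dot F^2/(wF^2)$, so that $F=\exp(\sqrt{4\pi\gn w}\,\varphi)$.
The energy density is then
\begin{equation}
\frac{3H^2}{8\pi\gn}=\frac{3}{8\pi\gn\LL^2}
\left(1-e^{-\sqrt{4\pi\gn w}\,\varphi}\right)^2\ .
\label{V}
\end{equation}
For $w=4/3$, the right-hand side is Starobinsky's potential, and
Eq.~\eqref{n} is its slow-roll solution, logarithm
included~\cite{DFT}. Other values of $w$ give the attractor potentials
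of Ref.~\cite{KLR}. The shape of the potential thus follows from
Eqs.~\eqref{y} and \eqref{golden}, and only the number $w$ is matched.

Let us set $w=4/3$ and pass to the Jordan metric $g_{\mu\nu}/F$, whose
cosmic time obeys $\dd t_{\rm J}=\dd t/\sqrt F$. Its Hubble rate is
\begin{equation}
H_{\rm J}=\sqrt F\left(H-\frac{\dot F}{2F}\right)
=\frac1{\LL}\left(\sqrt F-\frac1{3\sqrt F}\right)\ ,
\end{equation}
from which
\begin{equation}
\frac{\dd H_{\rm J}}{\dd t_{\rm J}}
=-\frac2{3\LL^2}\left(1+\frac1{3F}\right)\ .
\label{dotH}
\end{equation}
The bracket stays between $1$ and $1.16$. The relation
$\dot H\sim-\LL^{-2}$, obtained in Ref.~\cite{CGG} at the end of
inflation, therefore holds in this frame throughout inflation and has a
definite coefficient.

\subsection{Minimum slow-roll parameter}
\label{sub:min}
Let $P_k$ be the probability that a single patch at level $k$ has no
inflating descendants after some finite time. We will show that $P_k$ is
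controlled by
\begin{equation}
G_k=\sqrt{b_k}\,(1-z_k)\ ,\qquad z_k=\sqrt{q+\delta_k/b_k}\ .
\label{G}
\end{equation}
Wherever $G\ge0$, one has $\sqrt q\le z_k\le1$, and
Eq.~\eqref{bounds} implies
\begin{equation}
G'=\frac{\sqrt b}2\left[\left(1-\frac q{z_k}\right)\frac{b'}b
-\frac{\delta'}{z_k\,b}\right]\asymp\frac{\sqrt b}{k}
\asymp\frac1{\sqrt{\NL}}\ .
\label{Gp}
\end{equation}
For large $\NL$ there is thus a unique real $\kc$ at which $G=\sqrt3$.
We mark quantities evaluated there by the subscript c. Solving the
quadratic equation for $\sqrt{\bc}$, we find
\begin{equation}
2N_{\rm c}\,\ec=
\frac{\left[\sqrt3+\sqrt{3q+(1-q)\,\kappa\,\ec^{-p}}\,\right]^2}{1-q}\ .
\label{crit}
\end{equation}
In particular $\ec^{1+p}\le C/\NL$, so that $\ec\to0$ and
$N_{\rm c}/\NL\to1$. Moreover, $\bc\ge3$ gives $\kc\ge c\sqrt{\NL}$.
In the following we fix $0<\eta<1$ and call $k_0$ the initial level.

Suppose first that $k_0\ge(1+\eta)\kc$, and let
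$z=z_{\rm c}=1-\sqrt{3/\bc}$. We have $z>q$ and
$d_k\le qb_k+\delta_k$. Since $b$ increases and $\delta$ does not, for
$k\ge\kc$ we obtain
\begin{equation}
b_k-\frac{d_k}z\ge\left(1-\frac qz\right)\bc-\frac{\delta_{\rm c}}z
=(1-z)\,\bc\ .
\end{equation}
Consequently,
\begin{equation}
(\mathcal L+3)z^k=z^k\left[3-(1-z)\left(b_k-\frac{d_k}z\right)\right]
\le0\ .
\label{super}
\end{equation}
Consider the sum $Z=\sum_iz^{k_i}$ over inflating patches, stopped when
one of them first falls below $\kc$. Exits only reduce $Z$, so
Eq.~\eqref{super} makes it a non-negative supermartingale. If stopping
occurs then $Z\ge z^{\kc}$, and this has probability at most
$z^{k_0-\kc}$.

If stopping never occurs, the number of patches is at most $z^{-K}Z$,
which is almost surely bounded in time. From a bounded number of
patches, the probability that all exit within one $e$-fold is bounded
away from zero. They therefore all exit, almost surely. Using
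$\bc\le4g\kc^2/(1-q)$, we conclude that
\begin{equation}
1-P_{k_0}\le z^{k_0-\kc}\le
\exp\left[-\eta\sqrt{\frac{3(1-q)\NL}{2w}}\,\right]\ .
\label{above}
\end{equation}

Suppose next that $k_0\le(1-\eta)\kc$. For a fixed $0<\theta\le1/4$,
consider the window of levels
\begin{equation}
I=\left\{k:\ 1-2\theta\le G_k/\sqrt3\le1-\theta\right\}\ .
\end{equation}
By Eq.~\eqref{Gp}, it contains $|I|\asymp\theta\sqrt{\NL}$ levels and
lies within $C\theta\sqrt{\NL}$ of $\kc$. Choosing $\theta=c\,\eta$ with
$c$ small enough places it between $(1-\eta/2)\kc$ and $\kc$.

Let $\mu$ be the lowest eigenvalue of $-\mathcal L$ on $I$, with zero
boundary values. This matrix is similar to the symmetric one with
diagonal entries $b_k+d_k$ and off-diagonal entries
$-\sqrt{b_kd_{k+1}}$, whence
\begin{equation}
\mu=\min_{\|\psi\|=1}\sum_k
\left(\sqrt{b_k}\,\psi_k-\sqrt{d_{k+1}}\,\psi_{k+1}\right)^2\ ,
\end{equation}
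with $\psi$ supported in $I$. Each bracket equals
\begin{equation}
\left(\sqrt{b_k}-\sqrt{d_{k+1}}\right)\psi_k
-\sqrt{d_{k+1}}\,(\psi_{k+1}-\psi_k)\ .
\end{equation}
Here $\sqrt{b_k}-\sqrt{d_{k+1}}=G_k+O(\NL^{-1/2})$ by
Eq.~\eqref{bounds}, and $d_{k+1}\le\bc\asymp\NL\ec$. We take for $\psi$
half a sine wave, whose discrete gradient has norm at most $\pi/|I|$.
The triangle inequality then yields
\begin{equation}
\sqrt\mu\le\sqrt3\,(1-\theta)+\frac C{\sqrt{\NL}}
+\frac{C\sqrt{\ec}}\theta\ ,
\end{equation}
so that $\mu\le3(1-\theta)$ for large $\NL$.

Let $h$ be the corresponding positive eigenvector of $-\mathcal L$,
normalised to $\max h=\theta$ and extended by zero. It satisfies
\begin{equation}
\mathcal Lh+3h(1-h)\ge0\ .
\label{sub}
\end{equation}
Indeed, the left-hand side is $h(3-\mu-3h)$ in $I$, while outside $I$
one has $h=0$ and $\mathcal Lh\ge0$. Following McKean~\cite{McK}, we
consider the product $\prod_i(1-h_{k_i})$ over inflating patches. Its
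expected rate of change is
\begin{equation}
-\sum_i\left[\mathcal Lh+3h(1-h)\right]_{k_i}
\prod_{j\ne i}(1-h_{k_j})\le0\ .
\end{equation}
The product is non-negative and equals one when no patches are left.
Hence $P_k\le1-h_k$, and $P_k\le1-\theta$ at some level in $I$.

For inflation to end from level $k$, a chosen world-line must reach
$k+1$ and its descendants from then on must all exit. Thus
$P_k\le P_{k+1}$, and $P_k\le1-\theta$ for all $k\le(1-\eta/2)\kc$.
Conditioning on the first jump or splitting gives
$\mathcal LP=3P(1-P)$, and for these levels we obtain
\begin{equation}
b_k\,(P_{k+1}-P_k)\ge3\theta\,P_k\ .
\end{equation}
We iterate this from $k_0$ over at least $\eta\kc/2$ levels, on which
$b_k\le\bc$. Since $3\theta/\bc\le1$ and $\kc/\bc\asymp\ec^{-1/2}$, the
result is
\begin{equation}
P_{k_0}\le\left(1+\frac{3\theta}{\bc}\right)^{-\eta\kc/2}
\le\exp\left(-\frac{c\,\eta^2}{\sqrt{\ec}}\right)\ .
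\label{below}
\end{equation}

As $\epsilon_k\simeq wk^2/4\NL^2$ for $k\ll\NL$,
Eqs.~\eqref{above} and \eqref{below} establish our main result.
\emph{For $\NL\to\infty$, the probability that inflation ends in every
patch tends to one if the initial slow-roll parameter exceeds the
solution $\ec$ of Eq.~\eqref{crit} by any fixed fraction, and to zero if
it is smaller by any fixed fraction.} To leading order, $\ec$ does not
depend on $w$.

Let us compare this with the known bounds. The right-hand side of
Eq.~\eqref{crit} is larger than $\kappa\,\ec^{-p}$, so $\ec$ always lies
above the zero of the rate equation. For $p=1/2$,
\begin{equation}
\ec=\left(\frac\kappa{2\NL}\right)^{2/3}
\left[1+O\!\left(\NL^{-1/6}\right)\right]\ ,
\end{equation}
which turns the estimate of Refs.~\cite{DG,CGG} into a necessary and
sufficient condition. However, the factor $\epsilon^{-1/2}$ in that
depletion law is the number of inflatons per graviton~\cite{DG}. In a
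model without inflatons the natural choice is $p=0$, for which
\begin{equation}
\ec\simeq
\frac{\left[\sqrt3+\sqrt{3q+(1-q)\kappa}\,\right]^2}{2(1-q)\,\NL}\ .
\label{p0}
\end{equation}
For $\kappa\sim N_{\rm sp}\gg1$ this approaches the bound of
Refs.~\cite{Ber,DGZ2}. For few species the rate equation is inadequate:
with $\kappa=1$ and $s=2\pi$ one finds $\ec\simeq7.5\,\epsilon_*$.

A minimum persists even for $\kappa=0$, where
\begin{equation}
\ec\,S\simeq\frac{3s}2\coth\frac s4>6\ .
\label{k0}
\end{equation}
The limit $s\to0$ of this expression is $\epsilon S=6$, that is
$\dot\varphi^2/H^4=3/2\pi^2$ in units $\hbar=1$. This is exactly the
critical value of Creminelli {\em et al.}~\cite{Crem}. Both discreteness
and depletion raise the threshold above it.

\subsection{Duration of inflation}
\label{sub:dur}
We now follow one world-line, and begin with $\kappa=0$. Let $\tau_j$ be
the time between its first arrivals at $j$ and at $j+1$. These times are
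independent by the strong Markov property, and the duration of inflation
from level $k$ is $T_k=\sum_{j=k}^{K-1}\tau_j$. Conditioning
$\phi_j=\langle e^{-\lambda\tau_j}\rangle$ on the first jump, we find
\begin{equation}
b_j\left(\phi_j^{-1}-1\right)=\lambda+d_j\,(1-\phi_{j-1})\ .
\end{equation}
We expand in $\lambda$ and set $r_j=d_j/b_j$, with $r_1=0$. The mean
$m_j$, variance $\sigma_j^2$ and third cumulant $\gamma_j$ of $\tau_j$
then obey
\begin{align}
m_j&=b_j^{-1}+r_j\,m_{j-1}\ ,\nonumber\\
\sigma_j^2&=m_j^2+r_j\left(\sigma_{j-1}^2+m_{j-1}^2\right)\ ,
\label{rec}\\
\gamma_j&=3m_j\sigma_j^2-m_j^3\nonumber\\
&\quad+r_j\left(\gamma_{j-1}+3m_{j-1}\sigma_{j-1}^2+m_{j-1}^3\right)\ .
\nonumber
\end{align}
Each line has the form $x_j=f_j+r_jx_{j-1}$, which is solved by
\begin{equation}
x_j=\sum_{i=0}^{j-1}q^i\,\frac{b_{j-i}}{b_j}\,f_{j-i}\ .
\label{sol}
\end{equation}
For the mean this gives, exactly,
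\begin{equation}
m_j=\frac{1-q^j}{v_j}\ .
\label{m}
\end{equation}

For the other two, Eq.~\eqref{bounds} and $j\le(j-i)(i+1)$ show that
\begin{equation}
1\le\frac{b_j}{b_{j-i}}\le\left[1+\frac{i(i+1)}j\right]^3\ .
\end{equation}
Powers of $i$ are summable against $q^i$. A source
$f_j=A\,v_j^{-l}[1+O(1/j)]$ therefore produces
$x_j=A\,v_j^{-l}[1+O(1/j)]/(1-q)$, uniformly in $\NL$. Applying this
twice, and noting that $(1+q)/(1-q)=\coth(s/2)$, we obtain
\begin{align}
\sigma_j^2&=\frac{\coth(s/2)}{v_j^2}\,[1+O(1/j)]\ ,\label{sig}\\
\gamma_j&=\frac{3\coth^2(s/2)-1}{v_j^3}\,[1+O(1/j)]\ .\label{gam}
\end{align}

We can now bound the error of the mean-field solution. The quantity
$n_j$ in Eq.~\eqref{n} is the integral of the decreasing function $1/v$
from $j$ to the end of inflation. Comparing it with the sum of
Eq.~\eqref{m} gives
\begin{equation}
|\langle T_j\rangle-n_j|\le\frac1{(1-q)\,v_j}\ .
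\end{equation}
Eq.~\eqref{bounds} also implies $1+n_j\ge c/(gj)$. Relative to $1+n_j$,
both this bias and $\sigma_j$ are thus at most $C/j$.

The H\'ajek--R\'enyi inequality~\cite{HR} states that, for independent
centred $X_i$ and positive non-increasing weights $a_i$, the probability
that $\max_la_l|X_1+\dots+X_l|\ge\eta$ is at most
$\eta^{-2}\sum_ia_i^2\langle X_i^2\rangle$. We apply it to $\tau_j-m_j$
in order of decreasing $j$, with weights $1/(1+n_j)$, and find
\begin{equation}
{\rm Prob}\left[\max_{k_0\le j<K}\frac{|T_j-n_j|}{1+n_j}\ge\eta\right]
\le\frac C{\eta^2\,k_0}\ .
\label{LLN}
\end{equation}
A typical world-line with $k_0\gg1$ therefore follows the
history~\eqref{n} from beginning to end. Below $\ec$, inflation is kept
going by rare world-lines.

The mean duration is largest for $k_0=1$. By Eq.~\eqref{v},
$1/v_j=[1+O(j/\NL)]/(gj^2)$, and the sum of Eq.~\eqref{m} becomes
\begin{equation}
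\langle T_1\rangle=\frac{2\NL}w
\left[\frac{\pi^2}6-{\rm Li}_2(e^{-s})\right]+O(\ln\NL)\ ,
\label{max}
\end{equation}
where ${\rm Li}_2(q)=\sum_{j\ge1}q^j/j^2$. This has the scaling of the
quantum break-time of Ref.~\cite{DGZ1}. It is imposed as a consistency
bound in Ref.~\cite{DGZ2}, whereas here it is a property of the mean
duration, with a known coefficient.

For $\kappa>0$, take $k_0\ge4\kc$ and insert a reflecting wall at
$\lceil k_0/2\rceil$. By Eq.~\eqref{super}, the wall is touched with
probability at most $e^{-c\sqrt{\NL}}$. In Eq.~\eqref{sol}, the sum now
stops at the wall and $q^i$ becomes a product of factors
$q+\delta_l/b_{l-1}$. Each is at most $(1+q)/2$, because
$\delta_l\le(1-q)\bc$ and $b_{l-1}\ge2\bc$. The weights still decay
geometrically, and Eqs.~\eqref{m}, \eqref{sig} and \eqref{gam} hold for
the reflected process at $j\ge k_0$ with relative errors
$O(1/j+\delta_j/v_j)$.

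\subsection{Physical outcomes}
In the stochastic $\delta N$ formalism~\cite{Fuj,VS}, the curvature
perturbation is the fluctuation of the number of $e$-folds. For small
fluctuations, its spectrum is the increase of the variance per mean
$e$-fold, which here is $\sigma_j^2/m_j$. Eqs.~\eqref{S}, \eqref{m} and
\eqref{sig} then give
\begin{equation}
\mathcal P_\zeta=\frac{\coth(s/2)}{2N\epsilon}
=\left(\frac s2\coth\frac s2\right)\frac{\lp^2H^2}{\pi\epsilon}\ .
\label{P}
\end{equation}
The last factor is the standard single-field spectrum, with its exact
normalisation, although no mode function has entered the calculation.
The prefactor has the same form as the crossover between thermal and
shot noise in a tunnel junction~\cite{BB}.

For $n\gg1$ remaining $e$-folds, $k\simeq1/(gn)$ and
$\epsilon\simeq1/(wn^2)$, so that
\begin{equation}
\mathcal P_\zeta\simeq\frac{w\,n^2}{2\NL}\coth\frac s2\ ,\qquad
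n_{\rm s}\simeq1-\frac2n\ .
\end{equation}
The tilt is Starobinsky's for every $w$ and $s$. The measured amplitude
$\mathcal P_\zeta\simeq2.1\times10^{-9}$~\cite{Planck} at $n=55$
requires $k\gtrsim2\times10^{10}$. For $w=4/3$, $\kappa\sim1$ and
$p\le1/2$, it also gives $\delta/v\lesssim10^{-7}$. The errors estimated
in Section~\ref{sub:dur} are thus negligible on observable scales.

The dependence on $s$ is not negligible. If the tensor spectrum keeps its
standard leading value $16\lp^2H^2/\pi$, as in Ref.~\cite{CGG}, its tilt
is $n_{\rm T}=-2\epsilon$ and the tensor-to-scalar ratio becomes
\begin{equation}
r=-8\,n_{\rm T}\,\frac{\tanh(s/2)}{s/2}
\simeq\frac{16}{w\,n^2}\,\frac{\tanh(s/2)}{s/2}\ .
\label{r}
\end{equation}
For $w=4/3$ and $n=55$, the choice $s=2\pi$ lowers $r$ from
$4.0\times10^{-3}$ to $1.3\times10^{-3}$. Similarly, the third cumulant
accumulated per $e$-fold is
\begin{equation}
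\frac{\gamma_j}{m_j}=\left(3-\tanh^2\frac s2\right)\mathcal P_\zeta^2\ ,
\end{equation}
where a continuous diffusion would give the coefficient $3$.
Ref.~\cite{CGG} expected the leading phenomenology to coincide with
Starobinsky's. In the present model this is so for the background and
the tilt, but for the fluctuation amplitudes it also requires $s\ll1$.

\section{Discussion and conclusions}
We promoted the graviton number of a Hubble patch to a random variable,
driven by the energy imbalance of Ref.~\cite{CGG}. This determines the
running left open in that work, and yields the potential~\eqref{V} and
the relation~\eqref{dotH} at all times during inflation, with the
finite-$N$ error~\eqref{LLN}. The minimum initial slow-roll parameter
becomes the sharp threshold~\eqref{crit}, which contains the depletion
bounds of Refs.~\cite{DG,CGG,Ber,DGZ2} and the self-reproduction bound
of Ref.~\cite{Crem} as limits. The same process fixes the scalar
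amplitude~\eqref{P}.

These results are consequences of rules (i)--(iv), which we have not
derived from a fundamental theory of gravity. In particular, $w$, $s$,
$\kappa$ and $p$ are inputs, and the factor $(s/2)\coth(s/2)$ relies on
$N$ changing by single Markovian steps. The rules do pass two checks
with no adjustable constant: for $\kappa=0$ and $s\to0$,
Eqs.~\eqref{k0} and \eqref{P} reproduce the semiclassical threshold and
spectrum for any $w$.

Tensor modes and reheating require degrees of freedom beyond the single
number $N$, and were not derived here. A corpuscular calculation of the
tensor amplitude would remove the extra assumption behind
Eq.~\eqref{r}, through which a measurement of $r$ and $n_{\rm T}$ would
determine the entropy per graviton.

\end{document}
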